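\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}
\newcommand{\res}[2]{\Res\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Affineness of equisingular families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
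\maketitle

\begin{abstract}
We study the varieties which parametrise projective hypersurfaces of given
degree with prescribed isolated singularities. Diaz and Harris proved that they
are affine in the case of nodal plane curves. We extend this to all dimensions
and all isolated singularities, under a bound on the degree which does not
depend on the number of singular points. The main tool is a properness property
of the Grothendieck residue. It also shows that every $\mu$-constant stratum in
a space of jets is affine.
\end{abstract}

\tableofcontents

\renewcommand{\thefootnote}{}
\footnote{\noindent 2020 \emph{Mathematics Subject Classification.}
Primary: 14B05, 14J70. Secondary: 14H10, 32A27, 32S15.\\
Keywords: Severi varieties, equisingular families, $\mu$-constant stratum,
Grothendieck residue, log canonical threshold.}

\section{Introduction}

This paper is concerned with the global geometry of families of complex
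projective hypersurfaces whose singularities are prescribed. The smooth
hypersurfaces of degree $d\geq 2$ in $\PP^n$ form an affine variety, because the
singular ones are cut out by the discriminant. Several basic facts follow: every
complete non-constant family has a singular member, degeneration takes place in
codimension one, and the cohomology of the parameter space vanishes above the
middle degree. Diaz and Harris \cite{DH} proved that the Severi variety of nodal
plane curves of given degree and genus is affine as well. They deduced this from
a computation of the classes of the divisors along which a nodal curve
degenerates. The corresponding statement for smooth space curves is false; see
\cite{CR} and \cite{Be}.

It is natural to ask whether the theorem of Diaz and Harris holds for other
singularities and in higher dimension. Much is known about existence, smoothness
and irreducibility of equisingular families (see \cite{GLS2}), but to our
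knowledge this question has remained open. In general there is no list of
degenerations to work with, and the families themselves can be arbitrarily
singular \cite{Vak}. The same question arises locally. The jets of functions
with a given Milnor number form the \emph{$\mu$-constant stratum}, from which
Hertling constructs his moduli spaces of singularities \cite[Theorem
13.15]{He1}. This stratum need not be smooth \cite{Lu}, and it was known to be
quasi-affine \cite[Section 3]{He2}.

We answer the local question without any restriction.

\begin{theorem}\label{thmLocal}
For all $n$, $e$ and $\mu\geq1$, the polynomials of degree at most $e$ in $n$
variables which have a critical point with Milnor number $\mu$ and critical
value $0$ at the origin form an affine variety.
\end{theorem}

For the global result, let $n,d\geq 2$ and let $\tau_1,\ldots,\tau_r$ be types
of isolated singularities in $n$ variables (Definition \ref{defType}). A type
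may consist, for instance, of all singularities with a given Milnor number, or
of all plane curve singularities with a given topology. Let
$V_d(\tau_1,\ldots,\tau_r)$ be the set of hypersurfaces of degree $d$ in $\PP^n$
having exactly $r$ singular points, of these types. It is locally closed in the
linear system $|\OO(d)|$, and we give it its reduced structure.

\begin{theorem}\label{thmMain}
The variety $V_d(\tau_1,\ldots,\tau_r)$ is affine, provided that each $\tau_i$
satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Its Milnor number $\mu$ satisfies $(n+1)\mu<n(d-2)$.
\item[(b)] We have $n=2$, and $\tau_i$ is a topological type with log canonical
threshold greater than $3/d$.
\item[(c)] It is the type of an ordinary multiple point of multiplicity less
than $d$.
\end{enumerate}
\end{theorem}

The conditions concern one singular point at a time. No bound on $r$ is needed,
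and the family need not be smooth, irreducible or of the expected dimension. The
theorem covers the Severi varieties of nodal hypersurfaces of degree $d\geq3$ in
every dimension, the families of plane curves with nodes and cusps for $d\geq4$,
and the families of plane curves with simple singularities for $d\geq6$. Some
condition is necessary for every $n$ and $d$, and (c) is sharp (Example
\ref{exCones}). We do not claim that (a) and (b) are optimal. The threshold
$3/d$ in (b) is familiar from Hacking's work on moduli of plane curves
\cite{Hac}.

The paper is organised as follows. In Section \ref{secLocal} we show that the
Grothendieck residue becomes unbounded whenever the multiplicity of a map germ
jumps. This gives Theorem \ref{thmLocal}. In Section \ref{secOne} we consider
hypersurfaces with one marked singular point and prove that they form an affine
variety under each of the conditions (a), (b), (c). The difficulty is that the
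point moves in a projective space, while the residue depends on an affine chart.
We control this dependence by the Brian\c{c}on--Skoda theorem.

In Section \ref{secGlobal} we prove Theorem \ref{thmMain}. What remains at that
stage is to exclude further singular points, and this is done by a second
application of the local result, in $n+1$ variables. Section \ref{secExamples}
contains examples which show the limits of both theorems. In particular,
Hertling's moduli spaces can contain compact curves, although they are quotients
of affine varieties.

Throughout, a variety is a reduced separated scheme of finite type over $\CC$.
Limits refer to the classical topology. We use freely that this topology detects
whether a constructible set is closed and whether a morphism is proper.

\section{Residues and $\mu$-constant strata}
\label{secLocal}

\subsection{The Grothendieck residue}

Let $\OO=\CC\{x_1,\ldots,x_n\}$, with maximal ideal $\mm$. For a tuple
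$g=(g_1,\ldots,g_n)$ of elements of $\mm$ put $\mu(g)=\dim\OO/(g)$. The Milnor
number of $\varphi\in\mm^2$ is $\mu(\nabla\varphi)$. By Nakayama's lemma,
\begin{equation}\label{eqNak}
\mu(g)\geq j\quad\Longleftrightarrow\quad\dim\OO/((g)+\mm^j)\geq j .
\end{equation}
If $\mu(g)=\mu$ is finite, then $\mm^\mu\subset(g)$, and the residue
\[
\rho_g(a)=\res{a\,dx}{g_1,\ldots,g_n}
=\frac1{(2\pi i)^n}\int_{|g_1|=\cdots=|g_n|=\varepsilon}
\frac{a\,dx}{g_1\cdots g_n}
\]
is a linear form on $\OO/\mm^\mu$. We need three classical facts, for which see
\cite[Chapter 5, \S\S1--2]{GH}.
\begin{enumerate}
\item \emph{Local duality.} The radical of the bilinear form
$(a,b)\mapsto\rho_g(ab)$ on $\OO$ is $(g)$.
\item \emph{Transformation law.} If $h_i=\sum_jc_{ij}g_j$ and $\mu(h)<\infty$,
then $\rho_g(a)=\rho_h(a\det c)$.
\item \emph{Continuity.} For a small perturbation of $g$, the integral over the
unperturbed cycle is the sum of the residues at the zeros near the origin. The
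multiplicities of these zeros add up to $\mu(g)$.
\end{enumerate}
Write $g_i=\sum_ja_{ij}x_j$, with $a_{ij}$ depending linearly on $g$, and put
$w_g=\det(a_{ij})$. If $\mu(g)$ is finite, the transformation law gives
$\rho_g(aw_g)=a(0)$. Hence $w_g$ spans the socle of $\OO/(g)$, and lies in every
non-zero ideal of this ring. The next lemma removes the finiteness assumption.
It is a form of Wiebe's criterion for complete intersections \cite{Wi}.

\begin{lemma}\label{lemWiebe}
Let $g_1,\ldots,g_n\in\mm$ be polynomials. Every ideal $I\subset\OO$ of finite
colength which strictly contains $(g)$ contains $w_g$.
\end{lemma}

\begin{proof}
We may assume that $\mu(g)=\infty$. Choose $N$ greater than the colength of $I$
and the degrees of the $g_i$, and put $g_i'=g_i+x_i^N$. The leading forms of the
$g'_i$ have no common zero except the origin, so $\mu(g')<\infty$. By
\eqref{eqNak} we have $\mu(g')\geq N$. Since $\mm^{N-1}\subset I$, the ideal $I$
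contains $(g')$, and it does so strictly. Therefore it contains
$\det(a_{ij}+\delta_{ij}x_i^{N-1})$, which is congruent to $w_g$ modulo $I$.
\end{proof}

\subsection{Properness of the residue}

Let $P$ be the vector space of $n$-tuples of polynomials in $\mm$ of some
bounded degree, and let $P_\mu=\{g\in P:\mu(g)=\mu\}$. By \eqref{eqNak} this is
a locally closed subvariety.

\begin{proposition}\label{propResidue}
The map $P_\mu\to(\OO/\mm^\mu)^\vee$, $g\mapsto\rho_g$, is a morphism, and its
graph is closed in $P\times(\OO/\mm^\mu)^\vee$.
\end{proposition}

\begin{proof}
Put $M=2n\mu$. The linear map $(\OO/\mm^M)^n\to\OO/\mm^M$ sending $(c_j)$ to
$\sum c_jg_j$ has constant corank $\mu$ on $P_\mu$, and its image contains the
$x_i^\mu$. Zariski locally on $P_\mu$ we can therefore find polynomials
$c_{ij}$, depending regularly on $g$, with
\[
h_i:=\sum_jc_{ij}g_j\equiv x_i^\mu\pmod{\mm^M}.
\]
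Let $K=(x_1^\mu,\ldots,x_n^\mu)$. As $\mm^M\subset K^2$, the $h_i$ are obtained
from the $x_i^\mu$ by a matrix which is the identity modulo $K$. Applying the
transformation law twice, we see that $\rho_g(a)$ is the coefficient of
$(x_1\cdots x_n)^{\mu-1}$ in $a\det c$. This is regular in $g$.

Now let $g^{(k)}\in P_\mu$ and suppose that $(g^{(k)},\rho_{g^{(k)}})$ converges
to $(g,\rho)$. Then $\rho$ vanishes on $I=(g)+\mm^\mu$, and $\rho(w_g)=1$. By
Lemma \ref{lemWiebe} we have $I=(g)$, so $\mu(g)$ is finite. The linear form
$\rho$ is non-zero on the socle of $\OO/(g)$, and hence the bilinear form
$\rho(ab)$ has rank $\mu(g)$. It is a limit of forms of rank $\mu$, so
$\mu(g)\leq\mu$. The opposite inequality follows from \eqref{eqNak}. Thus
$g\in P_\mu$, and $\rho=\rho_g$ by the first part.
\end{proof}

\begin{corollary}\label{corAffine}
The variety $P_\mu$ is affine. If $t\mapsto g_t$ is a morphism from a variety
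$T$ to $P$, then the inclusion of $T_\mu=\{t:\mu(g_t)=\mu\}$ in $T$ is an affine
morphism.
\end{corollary}

\begin{proof}
By Proposition \ref{propResidue}, $P_\mu$ is isomorphic to a closed subvariety
of a vector space. The second statement follows by base change.
\end{proof}

Theorem \ref{thmLocal} is the case in which $T$ is the space of polynomials
$\varphi\in\mm^2$ of degree at most $e$ and $g=\nabla\varphi$. The corollary is
analogous to Vasiu's strengthening \cite{Vas} of the purity theorem of de Jong
and Oort for Newton polygon strata \cite{JO}.

\section{Hypersurfaces with a marked singular point}
\label{secOne}

In this section we mark one singular point and impose no condition on the rest
of the hypersurface. We begin by fixing the terminology.

\begin{definition}\label{defType}
A \emph{type} is a set $\tau\subset\mm^2$ of germs with the same finite Milnor
number $\mu$, such that
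\begin{enumerate}
\item $\tau$ is stable under coordinate changes and multiplication by units;
\item for each $e$, the polynomials of degree at most $e$ in $\tau$ form a
Zariski closed subset of the variety of Theorem \ref{thmLocal}.
\end{enumerate}
\end{definition}

The set of all germs with Milnor number $\mu$ is a type. So is the set of
\emph{ordinary $m$-fold points}, that is, of germs of order $m$ with smooth
projectivised tangent cone: these are the elements of $\mm^m$ with Milnor number
$(m-1)^n$. For $n=2$, a $\mu$-constant family over a reduced base is
equisingular, so that after a finite \'etale base change it is resolved by
successively blowing up sections (\cite{Te}, \cite{Wa}, \cite[Section
II.2]{GLS1}). In particular, every topological type of reduced singular plane
curve germs is a type.

Let $V=\CC^{n+1}$, with volume form $\vol$, and let $W=\Sym^dV^\vee$. We write
$\PP^n=\PP(V)$, and put
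\[
S_\tau=\{(X,p)\in\PP(W)\times\PP^n:\ X\text{ has a singularity of type }\tau
\text{ at }p\}.
\]
This is closed in the corresponding variety $S_\mu$ for the type of all germs
with Milnor number $\mu$. We denote by $\widehat S_\tau$ and $\widehat S_\mu$
the preimages in $B=(W\smallsetminus0)\times(V\smallsetminus0)$. Our aim is the
following result, whose three cases occupy the three subsections below.

\begin{theorem}\label{thmOne}
If $\tau$ satisfies one of the conditions (a), (b), (c) of Theorem
\ref{thmMain}, then $S_\tau$ is affine.
\end{theorem}

\subsection{The residue covariant}

We shall use a simple criterion.

\begin{lemma}\label{lemCriterion}
Suppose that $R:\widehat S_\tau\to\CC^M$ is a nowhere vanishing morphism,
bihomogeneous of bidegree $(-a,-b)$ with $a,b>0$, whose graph is closed in
$B\times\CC^M$. Then $S_\tau$ is affine.
\end{lemma}

\begin{proof}
The formula $\Phi(f,p)=f^{\otimes a}\otimes p^{\otimes b}\otimes R(f,p)$ defines
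an injective morphism from $S_\tau$ to a vector space. If $\|f\|=\|p\|=1$, then
$\|\Phi\|=\|R\|$. Since the graph of $R$ is closed, $\Phi$ is proper. It is
therefore finite.
\end{proof}

Let $(f,p)\in\widehat S_\mu$, and let $z\in V^\vee$ with $z(p)\neq0$. On the
affine hyperplane $H=p+\ker z$ choose affine coordinates $x$, centred at $p$,
with $dx=\iota_p\vol|_H$. For $a\in\Sym^{\mu-1}V^\vee$ put
\[
\rho_{f,p,z}(a)=\rho_{\nabla(f|_H)}(a|_H).
\]
By the transformation law, a linear change of coordinates multiplies this
residue by the square of its determinant. Hence $\rho_{f,p,z}$ is well defined.
It has degree $0$ in $z$ and degree $-n$ in $f$. Replacing $p$ by $tp$, with the
linear coordinates on $\ker z$ fixed, multiplies the residue by
$t^{\mu-1+n-n(d-1)}$, and renormalising the coordinates contributes $t^2$. So
the degree in $p$ is
\begin{equation}\label{eqDegree}
\mu+1-n(d-2).
\end{equation}

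The Jacobian ideal of $f|_H$ depends on $H$ in an essential way, unless the
singularity is quasi-homogeneous. The next lemma bounds the effect on the
residue independently of $d$.

\begin{lemma}\label{lemChart}
For fixed $f$, $p$ and $a$, the function $z\mapsto\rho_{f,p,z}(a)$ on the affine
space $\{z:z(p)=1\}$ is a polynomial of degree less than $n\mu$.
\end{lemma}

\begin{proof}
It is a polynomial by Proposition \ref{propResidue}. Choose coordinates
$x_0,\ldots,x_n$ on $V$ with $p=(1,0,\ldots,0)$ and
$\vol=dx_0\wedge\cdots\wedge dx_n$. Then $z=x_0+\ell(x)$, where
$\ell(x)=\sum_{i=1}^n\ell_ix_i$, and $H$ consists of the points
$(1-\ell(x),x)$. Put $\varphi(y)=f(1,y)$, let $\varphi_i$ be its partial
derivatives, and let $J=(\varphi_1,\ldots,\varphi_n)$.

Substitute $x=y/v$, where $v=1+\ell(y)$. Then
\[
f|_H=v^{-d}\varphi,\qquad a|_H=v^{1-\mu}a(1,y),\qquad
\det(\partial x/\partial y)=v^{-n-1}.
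\]
The transformation law gives, with $c=nd-\mu-2n-1$,
\[
\rho_{f,p,z}(a)=\res{v^c\,a(1,y)\,dy}
{\varphi_1-d\,\ell_1\varphi/v,\ \ldots,\ \varphi_n-d\,\ell_n\varphi/v}.
\]
The denominators have multiplicity $\mu$ at the origin for every $\ell$. For
small $\ell$ they consequently have no other common zero near the origin, and
the residue is an integral over the fixed cycle $|\varphi_i|=\varepsilon$.
Expand the integrand in powers of $\ell$. The coefficient of a monomial of
degree $k$ in $\ell$ is a linear combination of residues
\[
\res{b\,\varphi^{|\kappa|}\,dy}
{\varphi_1^{\kappa_1+1},\ldots,\varphi_n^{\kappa_n+1}},
\qquad |\kappa|\leq k,\quad b\in\mm^{k-|\kappa|}.
\]
Denote integral closure by a bar. We have $\varphi\in\overline{\mm J}$
\cite{Te}, as one sees by differentiating along arcs, and
$\overline{J^{n+j}}\subset J^{j+1}$ for $j\geq0$ by the Brian\c{c}on--Skoda
theorem \cite{BS}. If $k\geq n\mu$, then $\mm^k\subset J^n$, so
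\[
b\,\varphi^{|\kappa|}\in\overline{\mm^kJ^{|\kappa|}}
\subset\overline{J^{n+|\kappa|}}\subset J^{|\kappa|+1}
\subset(\varphi_1^{\kappa_1+1},\ldots,\varphi_n^{\kappa_n+1}).
\]
All these residues then vanish.
\end{proof}

It follows that
\[
R(f,p)(a,z)=z(p)^{n\mu-1}\rho_{f,p,z}(a)
\]
is a form of degree $n\mu-1$ in $z$. We obtain a map
$R:\widehat S_\mu\to\Sym^{\mu-1}V\otimes\Sym^{n\mu-1}V$.

\begin{proposition}\label{propCovariant}
The map $R$ is a nowhere vanishing morphism of bidegree
\[
\bigl(-n,\ (n+1)\mu-n(d-2)\bigr).
\]
Its graph is closed in $B\times(\Sym^{\mu-1}V\otimes\Sym^{n\mu-1}V)$.
\end{proposition}

\begin{proof}
The bidegree follows from \eqref{eqDegree}. Restriction to $H$ is an isomorphism
from $\Sym^{\mu-1}V^\vee$ to $\OO/\mm^\mu$ which depends regularly on $p$. Thus,
for fixed $z$ and on the open set $z(p)\neq0$, the value $R(f,p)(\cdot,z)$ is
the linear form $\rho_{\nabla(f|_H)}$, up to an invertible matrix of regular
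functions of $p$. In particular it is non-zero, and it is regular by Proposition
\ref{propResidue}. A form in $z$ is determined by its values at finitely many
general points, so $R$ is regular.

Suppose that $(f_k,p_k)\in\widehat S_\mu$ converges to $(f,p)\in B$ and that
$R(f_k,p_k)$ converges. Choose $z$ with $z(p)\neq0$. The residues
$\rho_{f_k,p_k,z}$ converge, so $(f,p)\in\widehat S_\mu$ by Proposition
\ref{propResidue}.
\end{proof}

Under condition (a) both degrees are negative. Since $\widehat S_\tau$ is closed
in $\widehat S_\mu$, Lemma \ref{lemCriterion} proves this case of Theorem
\ref{thmOne}.

\subsection{Plane curves}

For $n=2$ we can lower the bidegree of $R$ by dividing by a suitable unit. We
state what is needed, deduce case (b), and then give the construction.

\begin{proposition}\label{propUnit}
Let $\tau$ be a topological type of reduced plane curve germs, with log
canonical threshold $\alpha<1$. There are a positive integer $Q$, with
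$\alpha Q$ integral, and a function $u:\tau\to\CC^*$ such that
\begin{equation}\label{eqSemi}
u\bigl(v\cdot(\varphi\circ\psi)\bigr)
=v(0)^{\alpha Q}\,(\det D\psi(0))^{Q}\,u(\varphi)
\end{equation}
for all units $v$ and coordinate changes $\psi$. On the polynomials in $\tau$ of
any bounded degree, $u$ is regular, and it is bounded on bounded subsets.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmOne} in case (b)]
The only reduced singular germ with $\alpha=1$ is the node, which is covered by
(c). So let $3/d<\alpha<1$. For $(f,p)\in\widehat S_\tau$ put $u(f,p)=u(f|_H)$,
using coordinates on $H$ as in the previous subsection. By \eqref{eqSemi} this
does not depend on $H$ or on the coordinates. Multiplication by $t$ maps $H$ to
$tH$ and pulls back $f$ and $\iota_{tp}\vol$ to $t^df$ and $t^3\iota_p\vol$.
Hence $u$ has bidegree $(\alpha Q,(\alpha d-3)Q)$, and both entries are
positive.

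For large $m$, both degrees of $u^{-m}R$ are therefore negative. Suppose that
$(f_k,p_k)\in\widehat S_\tau$ converges in $B$ and that $u^{-m}R$ converges
along this sequence. Since $u$ remains bounded, so does $R$. By Proposition
\ref{propCovariant} the limit lies in $\widehat S_\mu$, and hence in
$\widehat S_\tau$. So the graph of $u^{-m}R$ is closed, and Lemma
\ref{lemCriterion} applies.
\end{proof}

The construction of $u$ borrows an idea from Kawamata's subadjunction in
codimension two \cite{Ka}: an exceptional curve computing the threshold carries
a weighted configuration of points of total weight two.

\begin{proof}[Proof of Proposition \ref{propUnit}]
\emph{Step 1: definition.} Let $\varphi\in\tau$, and let $E_i$ be the components
of the total transform of $\varphi=0$ in the minimal embedded resolution. Let
$N_i$ and $\nu_i-1$ be the orders of $\varphi$ and $dx\wedge dy$ along $E_i$.
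Then $\alpha=\min\nu_i/N_i$. Call $E_i$ \emph{minimal} if it attains this
minimum. Such a component is exceptional, since $\alpha<1$.

Let $E$ be minimal, and let $E_1,\ldots,E_k$ be the components which meet it.
Put $m_i=1-\nu_i+\alpha N_i$. We have $m_i\leq1$ by the definition of $\alpha$.
We have $m_i>0$ by Loeser's inequality \cite[Proposition II.3.1]{Lo}, which says
that $\nu_i-(\nu/N)N_i<1$ whenever $E_i$ meets an exceptional curve with data
$(N,\nu)$ in the minimal resolution.

Let $q$ be a sufficiently divisible even integer. The form
$(dx\wedge dy)^{\otimes q}/\varphi^{\alpha q}$ has a pole of order $q$ along
$E$. In a coordinate $z$ on $E\cong\PP^1$ for which the points $z_i=E\cap E_i$
are finite, its Poincar\'e residue is
\[
\eta=c\prod_{i=1}^k(z-z_i)^{-qm_i}\,dz^{\otimes q},\qquad c\in\CC^*.
\]
Comparing degrees gives $\sum m_i=2$. The vectors with two entries $1$ and all
other entries $0$ are the vertices of the polytope
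$\{m\in[0,1]^k:\sum m_i=2\}$. So there are rational numbers
$m_{ij}=m_{ji}\geq0$, for $i\neq j$, with $\sum_{j\neq i}m_{ij}=m_i$. We may
assume that all $qm_{ij}$ are even. Put
\begin{equation}\label{eqUE}
u_E=c^{-1}\prod_{i<j}(z_i-z_j)^{qm_{ij}}.
\end{equation}
This is unchanged by translations, dilations and inversion of $z$, so it does
not depend on the coordinate.

Suppose that $E_1$ is also minimal. Then $m_1=1$, which forces $m_{1j}=m_j$ and
$m_{ij}=0$ for $i,j\neq1$. In this case $u_E^{-1}$ is the coefficient of
$(dz/(z-z_1))^{\otimes q}$ in $\eta$, that is, the iterated residue at
$E\cap E_1$. Since $q$ is even, it follows that
\begin{equation}\label{eqChain}
u_E=u_{E'}\quad\text{whenever the minimal components $E$ and $E'$ meet.}
\end{equation}

Choose the numbers $m_{ij}$ once, on a fixed copy of the decorated dual graph of
$\tau$. Let $u(\varphi)$ be the product of the $u_E$ over all minimal $E$ and
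all isomorphisms of the graph of $\varphi$ with this copy. If $\varphi$ and
$dx\wedge dy$ are multiplied by units $v$ and $v'$, then $c$ is multiplied by
$v(0)^{-\alpha q}v'(0)^q$. This gives \eqref{eqSemi}. Regularity follows from
the simultaneous resolution recalled after Definition \ref{defType}.

\smallskip
\emph{Step 2: boundedness.} If $u$ were unbounded on a bounded set, there would
be a smooth pointed algebraic curve $(T,0)$ and a regular family of polynomials
$\varphi_t$, of type $\tau$ for $t\neq0$, such that $u(\varphi_t)$ has a pole at
$0$. Here $t$ denotes a local parameter. After a finite base change and
shrinking $T$, the minimal resolutions form a family over $T\smallsetminus0$
with labelled components. It suffices to prove that $\ord_tu_E\geq0$ for every
minimal $E$.

Let $Z$ be a connected component of the union of the minimal curves. Put
$\mathcal X=\CC^2\times T$, with special fibre $\mathcal X_0$. Choose a log
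resolution $\pi:\mathcal Y\to\mathcal X$ of $\mathcal X_0+\divi\varphi$ which
agrees with the given family near $\{0\}\times(T\smallsetminus0)$, and write
\[
K_{\mathcal Y}+\Delta=\pi^*(K_{\mathcal X}+\mathcal X_0+\alpha\divi\varphi).
\]
Let $\Delta^{\geq1}$ be the union of the components with coefficient at least
$1$. By the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}, it
is connected in a neighbourhood of $\pi^{-1}(0,0)$. It contains the strict
transform of $\mathcal X_0$ and the divisors $\mathcal E$ swept out by the
curves $E\subset Z$, and all of these meet $\pi^{-1}(0,0)$. So one such
$\mathcal E$ meets a component $D$ of $\Delta^{\geq1}$ which does not come from
$Z$.

This component lies over $t=0$. Otherwise $\mathcal E\cap D$ would dominate $T$,
since no curve lies on three components of a normal crossing divisor in a
threefold. Then $D$ would come from a minimal curve meeting $Z$, which is
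impossible. Consequently the form
$\eta\otimes(dt/t)^{\otimes q}$ on the surface $\mathcal E$, which is the
residue of $(dx\wedge dy\wedge dt/t)^{\otimes q}/\varphi^{\alpha q}$, has a pole
of order at least $q$ along a curve $\Gamma$ lying over $t=0$.

The surface $\mathcal E$ is birational to $\PP^1\times T$ over $T$. After a
further finite base change, the valuation of $\Gamma$ extends to that of the
special fibre of such a model. A pole of order at least $q$ of a $q$-canonical
form remains one under this extension. Choose the coordinate $z$ on the model so
that none of the $z_i(t)$ tends to $\infty$. The pole condition now reads
$\ord_tc\leq0$, and \eqref{eqUE} gives $\ord_tu_E\geq0$. By \eqref{eqChain} the
same holds for every curve in $Z$.
\end{proof}

\subsection{Ordinary multiple points}

Here the residue is not needed, because the hypersurface itself selects an
affine chart around $p$.

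\begin{proof}[Proof of Theorem \ref{thmOne} in case (c)]
Let $\tau$ be the type of ordinary $m$-fold points, with $2\leq m<d$. Let $S'$
be the variety of triples $(X,p,L)$, where $(X,p)\in S_\tau$ and
$L\subset\PP^n$ is a hyperplane not containing $p$. In coordinates with
$p=(1:0:\cdots:0)$ and $L=\{x_0=0\}$, an equation of $X$ has the form
\[
f=x_0^{d-m}f_m+x_0^{d-m-1}f_{m+1}+\cdots,\qquad D(f_m)\neq0,
\]
where $D$ is the discriminant of forms of degree $m$ in $n$ variables. Thus $S'$
is the complement of a relatively ample divisor in a projective bundle over the
variety of pairs $(p,L)$. The latter is affine, and therefore so is $S'$. It
suffices to construct a section of $S'\to S_\tau$, since a section is a closed
immersion.

Let $D'$ be the differential of $D$ at $f_m$. The discriminant has degree
$n(m-1)^{n-1}$ and weight $m(m-1)^{n-1}$. With $A=(m-1)^{n-1}D(f_m)$ this gives
\[
D'(f_m)=nA,\qquad D'(x_j\partial_if_m)=mA\,\delta_{ij}.
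\]
For a form $h$ of degree $m+1$ put $\lambda(h)=\sum_iD'(\partial_ih)\,x_i$. Then
$\lambda(\ell f_m)=(n+m)A\,\ell$ for every linear form $\ell$ in
$x_1,\ldots,x_n$. The condition $\lambda(f_{m+1})=0$ depends only on $(X,p,L)$.
Changing $L$ amounts to substituting $x_0+\ell$ for $x_0$, which adds
$(d-m)\ell f_m$ to $f_{m+1}$. Hence exactly one $L$ satisfies the condition, and
it depends regularly on $(X,p)$.
\end{proof}

\section{Equisingular families}
\label{secGlobal}

We now pass from one singular point to all of them. Let $\mu_i$ be the Milnor
number of $\tau_i$, and put $\sigma=\sum\mu_i$. Let $T$ be the set of tuples
$(X,p_1,\ldots,p_r)$ such that the $p_i$ are distinct and
$(X,p_i)\in S_{\tau_i}$. Let $\widetilde V\subset T$ be the subset where $X$ has
no other singular point.

We shall use the semicontinuity of the Milnor number in the following form. If
$X_k\to X$ and $q$ is an isolated singular point of $X$, then for large $k$
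\begin{equation}\label{eqSemicont}
\mu(X,q)\geq\sum\mu(X_k,p),
\end{equation}
where the sum runs over the singular points of $X_k$ near $q$.

\begin{lemma}\label{lemT}
If all $S_{\tau_i}$ are affine and $r\geq1$, then $T$ is affine.
\end{lemma}

\begin{proof}
The fibre product of the $S_{\tau_i}$ over $\PP(W)$ is closed in their product,
so it is affine. The open subset $T$ is also closed in it. Indeed, if $p_i$ and
$p_j$ came together in a limit, then \eqref{eqSemicont} would give
$\mu_i\geq\mu_i+\mu_j$.
\end{proof}

The next lemma expresses the absence of further singular points as the constancy
of a single local multiplicity. The computation is the one behind the formula
for the Milnor number of a superisolated singularity (compare \cite{Lu}).

\begin{lemma}\label{lemNoMore}
The set $\widetilde V$ is locally closed in $T$, and its inclusion is an affine
morphism.
\end{lemma}

\begin{proof}
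The assertion is local on $T$. We may therefore choose coordinates such that no
$p_i$ lies on $x_0=0$, and an equation $f$ of $X$ which depends regularly on the
point of $T$. Consider the map germ in $n+1$ variables
\[
g=(\partial_0f+x_0^d,\ \partial_1f,\ \ldots,\ \partial_nf).
\]
By Corollary \ref{corAffine}, it is enough to show that $\widetilde V$ is the
locus where
\begin{equation}\label{eqMult}
\mu(g)=(d-1)^{n+1}+\sigma .
\end{equation}

Let $Y\subset\PP^n$ be the scheme defined by
$\partial_1f,\ldots,\partial_nf$. In the chart $x_0=1$ it is the critical scheme
of $f(1,x)$, so each $p_i$ is an isolated point of $Y$, of length $\mu_i$.
Suppose first that $Y$ has a component of positive dimension. Then
$\mu(g)=\infty$. This component meets $\partial_0f=0$ in a singular point of $X$
different from the $p_i$, so we are not in $\widetilde V$.

Suppose now that $Y$ is finite. Its lengths $l_q$ add up to $(d-1)^n$. The cone
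over $Y$ is a complete intersection curve, and so
\[
\mu(g)=\sum_{q\in Y}l_q\cdot\ord\bigl((\partial_0f+x_0^d)|_{\CC q}\bigr).
\]
The order is $d-1$ if $q$ is not a singular point of $X$. If $q$ is singular, it
is $d$ when $x_0(q)\neq0$ and infinite otherwise. Hence
$\mu(g)\geq(d-1)^{n+1}+\sigma$, with equality exactly when the $p_i$ are the
only singular points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The case $r=0$ is classical. For $r\geq1$, the variety $\widetilde V$ is affine
by Theorem \ref{thmOne} and Lemmas \ref{lemT} and \ref{lemNoMore}. It remains to
forget the labels of the singular points.

Let $\Sigma\subset\PP(W)$ be the set of hypersurfaces with exactly $r$ singular
points and total Milnor number $\sigma$. On the open set of hypersurfaces with
isolated singularities, the total Milnor number and the number of singular
points are constructible functions. The first is upper semicontinuous by
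\eqref{eqSemicont}. Where it is constant, equality holds in \eqref{eqSemicont},
and so the second is lower semicontinuous. Hence $\Sigma$ is locally closed.

For the same reason, along a sequence converging in $\Sigma$ the singular points
do not collide, and they keep their Milnor numbers in the limit. By Definition
\ref{defType} they also keep their types. Thus $\widetilde V\to\Sigma$ is
proper. It has finite fibres, so it is finite, and its image
$V_d(\tau_1,\ldots,\tau_r)$ is closed in $\Sigma$. By Chevalley's theorem
\cite[6.7.1]{EGA2}, the image of an affine variety under a finite surjective
morphism is affine.
\end{proof}

The properties of the space of smooth hypersurfaces listed in the introduction
now carry over.

\begin{corollary}
Under the hypotheses of Theorem \ref{thmMain}, let $U$ be an irreducible
component of $V_d(\tau_1,\ldots,\tau_r)$, and let $\overline U$ be its closure
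in $\PP(W)$.
\begin{enumerate}
\item $U$ contains no complete curve.
\item Every component of $\overline U\smallsetminus U$ has codimension one in
$\overline U$.
\item $U$ has the homotopy type of a CW complex of real dimension at most
$\dim_\CC U$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are general properties of affine varieties. For the second see
\cite[21.12.7]{EGA4}, and for the third \cite{Ham}.
\end{proof}

\section{Examples}
\label{secExamples}

We first show that Theorem \ref{thmMain} needs a hypothesis. We then show that
Theorem \ref{thmLocal} does not pass to the quotient by coordinate changes.

\begin{example}\label{exCones}
Let $\tau$ be the type of ordinary $d$-fold points. Then $V_d(\tau)$ consists of
the cones over smooth hypersurfaces of degree $d$ in $\PP^{n-1}$. If it were
affine, it would contain an affine orbit of $\mathrm{PGL}_{n+1}$, whose
stabiliser would be reductive by Matsushima's theorem \cite{Ma}. But the
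stabiliser of a cone has a normal unipotent subgroup, formed by the
substitutions $x_0\mapsto x_0+\ell$. So $V_d(\tau)$ is not affine, and (c) is
sharp for all $n,d\geq2$.

Cones are not the only exceptions. The unions of a fixed smooth conic with its
tangent lines form a complete curve in $V_3(A_3)$. Here the log canonical
threshold is $3/4$, which is less than $3/d=1$.
\end{example}

\begin{example}\label{exModuli}
Hertling's moduli space $M_\mu$ is the analytic geometric quotient of a
connected component of the $\mu$-constant stratum by the group of coordinate
changes \cite[Theorem 13.15]{He1}. We construct a compact curve in it, for $n=3$
and $\mu=24$. Adding squares gives examples for all $n\geq3$.

Let $\delta(x_1,x_2)$ be a binary sextic with simple roots, and let $C$ be the
curve $w^2=\delta$ of genus two. For a point $P=(p,w_0)$ of $C$, choose a
non-zero linear form $\ell$ with $\ell(p)=0$ and a cubic form $b$ with
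$b(p)=w_0$. Put
\[
\varphi_P=\frac{(\ell z+b)^2-\delta}{\ell}=\ell z^2+2bz+c,
\qquad c=\frac{b^2-\delta}{\ell}.
\]
This polynomial has degree $5$ for the weights $(1,1,2)$, so its critical points
lie on $\varphi_P=0$. Where $\ell\neq0$, this surface is an open part of the
smooth locus of $w^2=\delta$. A critical point with $\ell=0$ and $x\neq0$ would
require $b(p)=c(p)=0$, and then $p$ would be a double root of $\delta$. At
$x=0$ we have $d\varphi_P=z^2d\ell$. So the singularity is isolated, and its
Milnor number is $4\cdot4\cdot\frac32=24$.

A change of $b$ is absorbed by a translation of $z$. A change of $\ell$ rescales
$z$ and $\varphi_P$, and the latter factor is absorbed by the weighted
homogeneity. Since the choices can be made holomorphically near any $P$, we
obtain a holomorphic map $C\to M_{24}$.

The curve $\varphi_P=0$ in $\PP(1,1,2)$ is isomorphic to $C$, by $w=\ell z+b$.
Its only orbifold point corresponds to the hyperelliptic conjugate of $P$. This
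pointed curve can be read off from the resolution of the singularity \cite{OW}.
As $C$ has finitely many automorphisms, the map $C\to M_{24}$ is not constant.
Thus $M_{24}$ is not even a Stein space.

The example also shows that Proposition \ref{propUnit} has no analogue in three
variables. By weighted homogeneity, a nowhere vanishing function satisfying
\eqref{eqSemi} would need $\alpha=4/5$. Replacing $\ell$ by $t\ell$ would then
multiply $u(\varphi_P)$ by $t^{Q/5}$. This would trivialise a line bundle of
non-zero degree on $C$.
\end{example}

Two questions remain. The first is to list all equisingular families of plane
curves which are not affine. By Theorem \ref{thmMain}, the curves in such a
family have a point with log canonical threshold at most $3/d$.

The second is to find the best bound in higher dimension. Condition (b) suggests
requiring the minimal exponent of each singular point to exceed $(n+1)/d$. We do
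not know whether this suffices. Example \ref{exModuli} shows that the argument
used for curves cannot prove it.

\end{document}
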